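# Sharp Thresholds for Recovering a Manifold from Noisy Samples (and Topological Crackle)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point cloud is sampled from a closed submanifold of Euclidean space and perturbed by unbounded noise. We determine, with the sharp constant, the radius at which the union of balls around the cloud acquires the homotopy type of the manifold. For Gaussian and, more generally, exponential-power noise, one explicit formula gives this radius at every noise level for which the largest displacement stays below the reach. At every smaller radius there is an unbounded amount of spurious homology. The formula contains a coverage phase, a crackle phase, and a mixed phase in which holes in the sample and outliers act together.

For regularly varying noise the threshold is the maximum of the coverage radius and an asymptotically Fréchet variable. For Gaussian noise of polynomially small variance we also show that the last spurious loops form a Poisson process, and that the threshold has Gumbel fluctuations.

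## 1. Introduction

This paper joins two lines of work in random topology. One asks how densely a manifold must be sampled before its homology can be read from the sample. The other, which belongs to extreme value theory, describes the spurious homology created by noise of unbounded support. Sharp results on each have been obtained by switching the other effect off. We treat the two together.

For a finite set $\mathcal X\subset\mathbb R^D$, let
$$U_r=\bigcup_{x\in\mathcal X}B(x;r).$$
By the Nerve Theorem, $U_r$ is homotopy equivalent to the Čech complex, whose simplices are the subsets of $\mathcal X$ that fit in a closed ball of radius $r$. When $\mathcal X$ is sampled near a manifold $M$, the basic question is this: for which $r$ is $U_r\simeq M$?

Niyogi, Smale and Weinberger [13] gave sufficient conditions, allowing noise bounded by $(3-\sqrt8)\tau$, where $\tau$ is the reach of $M$. Deterministic criteria of this kind were extended in [8] and optimised in [3]. For Gaussian noise, [14] and [4] first clean the sample. Without noise, the threshold was located by Bobrowski and Weinberger [7] and by Bobrowski and Oliveira [6], and Bobrowski [5] resolved its critical window on the torus.

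Adler, Bobrowski and Weinberger [1] observed that unbounded noise creates homology which does not go away as the sample grows, and called it *crackle*. Owada and Adler [15] proved Poisson limit theorems for crackle, for heavy and light tails. Their motivation was a noisy sample of a manifold, but their theorems concern pure noise, where $M$ is a point. The same is true of the later papers [12, 16, 17], and of Penrose's Gumbel law for the connectivity of a Gaussian sample [18]. We know of no earlier sharp threshold with both a manifold and unbounded noise present.

Here is our main result, Theorem 4.1. Let $M$ have dimension $m$, and sample about $n$ points from a density on $M$ with minimum $f_0$. Add noise $\sigma Z$, where $Z$ has density proportional to $e^{-|z|^p/p}$. The largest displacement is then about $\delta=\sigma(p\log n)^{1/p}$. If $\delta$ stays below $\tau$, recovery has a sharp threshold at $r_*$, where
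$$r_*^2=\max_{0\le t\le1}\Big\{(1-t)^{2/m}\,r_{\rm cov}^2+t^{2/p}\,r_{\rm cr}^2\Big\},\qquad r_{\rm cov}=\Big(\frac{\log n}{\omega_mf_0n}\Big)^{1/m}.\tag{1.1}$$
Here $r_{\rm cov}$ is the noiseless threshold, and $r_{\rm cr}$ is an explicit crackle radius, given in (4.2).

Three consequences are worth noting for Gaussian noise.

- Up to a critical level, the noise has no first-order effect.
- In the crackle phase the last obstruction is not the farthest outlier. It is a loop formed by two outliers side by side, and it arises well after the complex has become connected.
- The noise may displace points by any fixed fraction of the reach less than one. The threshold is then of order $\log\log n/\log n$, far below the Hausdorff distance from the sample to $M$.

The proofs rest on an elementary inequality. At a critical point of the distance to the sample, the two generating points farthest from $M$ are on average at least as far from $M$ as the critical point is, up to a curvature error. An obstruction of any degree therefore costs at least one empty ball and two displacements, and we show that this cost is attained. The use of critical points follows [5, 6, 7]. The use of uncovered faces for lower bounds follows [11].

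Section 2 sets up the model and the deterministic theory. Section 3 treats heavy tails and Section 4 light tails. Section 5 gives the Poisson and Gumbel limits, together with some consequences for sample size. The proofs of Theorems 3.1 and 4.1 are in the Appendix.

As in [15], the sample size is Poisson and the noise is spherically symmetric. We do not treat manifolds with boundary. For light tails, we find the second-order behaviour only in the setting of Theorem 5.1. We close with a guide to notation.

| Symbol | Meaning |
|---|---|
| $m$, $q=D-m$, $\tau$ | Dimension, codimension and reach of $M$ |
| $u(x)$, $M^s$ | The *height* $\operatorname{dist}(x,M)$, and the tube $\{u\le s\}$ |
| $\pi$ | Nearest-point projection onto $M$, defined on $\{u<\tau\}$ |
| $L$ | $\log n$ |
| $\mu$, $\lambda$ | Intensity measure of the sample, and its density |
| $\beta_k$ | Betti number, over any fixed field |
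| $\omega_j$, $s_j$ | Volume of the unit $j$-ball, area of the unit $j$-sphere ($s_0=2$) |
| w.h.p. | With probability tending to one |

## 2. Homology Recovery: General Theory

### 2.1. Point clouds near a manifold

Let $M\subset\mathbb R^D$ be a smooth, compact, connected submanifold without boundary, with $1\le m\le D-1$. Let $f$ be a continuous probability density on $M$ with $f_0=\min f>0$. Take independent variables $Y_i\sim f$, spherically symmetric $Z_i\sim Z$, and $N_n\sim Poi(n)$. The sample is the Poisson process
$$\mathcal P_n=\{Y_i+\sigma_nZ_i:\ i\le N_n\},\qquad\sigma=\sigma_n\ge0.$$
For a fixed $\bar r\in(0,\tau)$, the *recovery radius* is defined, as in [5], by
$$\rho_n=\inf\{r:\ U_s\simeq M\text{ for all }s\in[r,\bar r]\}.$$

We recall some standard geometry. Let $\nu$ be a unit normal at $y\in M$. Federer [9, Theorem 4.18] shows that $|\langle y'-y,\nu\rangle|\le|y'-y|^2/(2\tau)$ for all $y'\in M$. So for $x=y+s\nu$ with $s\ge0$,
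$$\big|\,|x-y'|^2-s^2-|y'-y|^2\,\big|\le(s/\tau)\,|y'-y|^2.\tag{2.1}$$
In particular $u(y+s\nu)=s$ for $s\le\tau$, and $\pi:M^s\to M$ is a homotopy equivalence for $s<\tau$.

Fix $\tau_0<\tau$. Uniformly in $y$, $\nu$ and $s\in[0,\tau_0]$,
$$u(y+s\nu+e)=s+O(|e|^2),\qquad e\in T_yM,\ e\to0.\tag{2.2}$$
The lower bound comes from comparison with the point $y+\tau\nu$, and the upper bound from $u(y+e)=O(|e|^2)$. Finally, in normal coordinates $(y,\xi)$ on $M^{\tau_0}$, Lebesgue measure has a density that is bounded above and below and equals $1+O(|\xi|)$.

### 2.2. Critical points

A point $c$ is *critical* for a finite set $\mathcal X$, with *value* $r=\operatorname{dist}(c,\mathcal X)>0$, if it is a convex combination $\sum w_ix_i$ of distinct points of $\mathcal X$ at distance exactly $r$ from it. We call the $x_i$ its *vertices*. If there are two vertices, they form a *Gabriel edge*: a pair whose open diametral ball contains no point of $\mathcal X$.

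The isotopy lemma [10] states that if $[r,r']\subset(0,\infty)$ contains no critical value, then $U_r\hookrightarrow U_{r'}$ is a homotopy equivalence.

**Lemma 2.1.** *Let $c$ be critical with value $r$ and height $h<\tau$. Label its vertices so that their heights satisfy $u_1\ge u_2\ge\cdots$. Then $w_i\le1/2$ for all $i$, and*
$$\frac{u_1+u_2}2\ \ge\ \sum_iw_iu_i\ \ge\ \tau-\sqrt{(\tau-h)^2+r^2}\ \ge\ h-\frac{r^2}{2(\tau-h)}.$$

*Proof.* Since $\sum w_j(x_j-c)=0$, we have $w_ir\le(1-w_i)r$. Thus $w_i\le1/2$, and the first inequality follows.

Write $c=\pi(c)+h\nu$ and put $o=\pi(c)+\tau\nu$. Then $u(o)=\tau$, so $u_i\ge\tau-|x_i-o|$. Also $\sum w_i|x_i-o|^2=(\tau-h)^2+r^2$. Jensen's inequality gives the second inequality, and the third is elementary. ∎

### 2.3. A general criterion

The next lemma is a variant of the reconstruction theorems of [13, 8], applied to a tube around $M$.

**Lemma 2.2.** *Let $H\ge0$ and $\epsilon_0>0$ satisfy $H+\bar r\le\tau-\epsilon_0$. Suppose that*
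$$\mathcal X\subset M^{H+K}\quad\text{and}\quad M^H\subset U_K,$$
*where $K>0$ is sufficiently small in terms of $\epsilon_0,\bar r,\tau$. Then every critical value in $(0,\bar r]$ is at most $2\tau K/\epsilon_0$. Moreover, $\pi:U_r\to M$ is a homotopy equivalence for each $r\le\bar r$ that exceeds all these critical values.*

*Proof.* Let $c$ be critical with value $r\in(K,\bar r]$ and height $h$. Then $h\le r+H+K<\tau$. Also $r\le(h-H)_++K$, so $h\ge H+r-K$. With $T=\tau-H$, Lemma 2.1 gives
$$(T-K)^2\le(T-r+K)^2+r^2.$$
This rearranges to $r(T+K-r)\le2TK$, which proves the first claim.

Put $s=2\tau K/\epsilon_0+K$. Then
$$U_s\subset M^{H+K+s}\subset U_{s+2K}\subset M^{H+3K+s}.$$
The inclusion of the first space in the third is a homotopy equivalence, by the isotopy lemma. So is the inclusion of the second in the fourth. Hence all these inclusions are homotopy equivalences, and so is $\pi:U_{s+2K}\to M$. The isotopy lemma extends this to the stated radii. ∎

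## 3. Heavy Tail Cases

Suppose that $\mathbb P(|Z|>t)$ is regularly varying with exponent $-\alpha<0$, and that $\sigma_n>0$. Let $Z^\perp$ consist of the first $q$ coordinates of $Z$, and choose $\delta_n$ so that
$$n\,\mathbb P(\sigma_n|Z^\perp|>\delta_n)\to1.$$
Let $\Delta_n$ be the largest height in the sample. The proof of the following theorem is in the Appendix.

**Theorem 3.1.** *Suppose that $\delta_n\to0$, and put $\hat r_n=\max\{r_{\rm cov},\Delta_n/2\}$. For every $\epsilon\in(0,1)$, w.h.p.*
$$U_r\simeq M\ \text{ for all }r\in[(1+\epsilon)\hat r_n,\bar r],\qquad U_r\not\simeq M\ \text{ for all }r\le(1-\epsilon)\hat r_n.$$
*Furthermore, $\mathbb P(\Delta_n\le x\delta_n)\to\exp(-x^{-\alpha})$ for $x>0$.*

Thus, if $\delta_n\gg r_{\rm cov}$, then $2\rho_n/\delta_n$ has a Fréchet limit. Large outliers are too few to meet one another or to lie above a large hole, so the two sources of error do not interact.

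## 4. Light Tail Cases

### 4.1. The threshold

Now let $Z$ have density proportional to $e^{-|z|^p/p}$, with $p>0$. The case $p=2$ is standard Gaussian noise. Define
$$\delta=\delta_n=\sigma_n(pL)^{1/p},\qquad\theta_n=\min\Big\{1,\ \frac{m\log(1/\delta)+(D-1)\log L}{L}\Big\},\tag{4.1}$$
with $\theta_n=1$ if $\sigma_n=0$. Set
$$r_{\rm cr}=\delta\,\Phi(\theta_n),\qquad\Phi(\theta)=\max\Big\{\big(1-\tfrac\theta2\big)^{1/p}-(1-\theta)^{1/p},\ \ \frac{1-(1-\theta)^{1/p}}2\Big\}.\tag{4.2}$$
The first term in the maximum is the larger when $p\ge1$, and corresponds to two outliers side by side. The second is the larger when $p\le1$, and corresponds to a single outlier. Let $r_*$ be given by (1.1).

**Theorem 4.1.** *Let $(\sigma_n)$ be any sequence with $\limsup\delta_n<\tau$. Fix $0<\bar r<\tau-\limsup\delta_n$ and $\epsilon\in(0,1/2)$.*

*(i) W.h.p., $\pi:U_r\to M$ is a homotopy equivalence for all $r\in[(1+\epsilon)r_*,\bar r]$.*

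*(ii) In probability,*
$$\min_{0\le r\le(1-\epsilon)r_*}\big(\beta_0(U_r)+\beta_1(U_r)\big)\to\infty.$$

*(iii) For $1\le k\le m-1$, in probability,*
$$\min_{\epsilon r_*\le r\le(1-\epsilon)r_*}\beta_k(U_r)\to\infty.$$
*If $\liminf r_{\rm cr}/r_{\rm cov}>0$, this holds for all $1\le k\le D-1$.*

*In particular, $\rho_n/r_*\to1$ in probability.*

The proof is in the Appendix. By (iii), once the noise is visible, all positive degrees below the ambient dimension share the same first-order threshold.

### 4.2. The three phases

**Example 4.2.** Take Gaussian noise. Maximising in (1.1) gives the following.

- *Coverage phase.* If $\sigma^2L\le\min\{1,2/m\}\,r_{\rm cov}^2$, then $\rho_n\sim r_{\rm cov}$.

- *Mixed phase.* Suppose that $\sigma^2L/r_{\rm cov}^2\to\chi\in(\min\{1,2/m\},\infty)$. For $m\le2$ there is no interaction, and $\rho_n\sim\sigma\sqrt L$. For $m\ge3$,
$$\frac{\rho_n^2}{r_{\rm cov}^2}\to\chi+\frac{m-2}m\Big(\frac2{m\chi}\Big)^{2/(m-2)},$$
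which exceeds both $1$ and $\chi$. The configuration responsible is a pair of outliers above a hole in the sample.

- *Crackle phase.* If $\sigma^2L\gg r_{\rm cov}^2$, then
$$\rho_n\sim\sigma\sqrt L\,\big(\sqrt{2-\theta_n}-\sqrt{2-2\theta_n}\big).$$
If $\delta_n\to\delta_0\in(0,\tau)$, this reads $\rho_n\sim(D-1)\delta_0\log\log n/(4\log n)$.

## 5. Applications

### 5.1. Limit theorems for the last loops

Let $Z$ be standard Gaussian, and suppose that $\sigma_n=n^{-\theta/m+o(1)}$ with $0<\theta<1$. Put
$$g=\sqrt{2(1-\theta)L},\qquad h=\sqrt{(2-\theta)L},\qquad R=h-g,\qquad\gamma=2h/g,$$
and note that $\gamma$ does not depend on $n$. Define
$$A_n=(2\pi)^{(m-1)/2}R^{(D-1)/2}g^{-1-m/2}h^{-(q-1)/2},$$
$$B_n=2^{m-2}\pi^{-q/2}s_{m-1}s_{q-1}\,\Gamma(\gamma)\,R^{m-1}h^{q-2}g^{-1}\int_Mf^{2-\gamma},$$
$$g_n=\sqrt{2\log(n\sigma^mA_n)},\qquad h_n=\sqrt{\log(n^2\sigma^mB_n)}.$$
Thus $g_n\sim g$ and $h_n\sim h$.

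Consider the Gabriel edges of $\mathcal P_n$ with half-length at most $\bar r$. Write each half-length as $\sigma\big(h_n-g_n+t/(2h_n)\big)$, and let $y$ be the projection of the midpoint onto $M$. Let $\Xi_n$ be the point process of the pairs $(t,y)$.

**Theorem 5.1.** *The process $\Xi_n$ converges weakly, on $(-\infty,\infty]\times M$, to a Poisson process with intensity*
$$e^{-t}dt\ \times\ \frac{f(y)^{2-\gamma}\,dy}{\int_Mf^{2-\gamma}}.$$
*For each $x\in\mathbb R$, w.h.p. every edge with $t>x$ raises $\beta_1$ by one when it enters the Čech complex. Moreover,*
$$\mathbb P\Big\{2h_n\Big(\frac{\rho_n}\sigma-h_n+g_n\Big)\le x\Big\}\to\exp(-e^{-x}).$$

Since $\gamma>2$, the last loops favour the thinly sampled parts of $M$, although more outliers originate in the densely sampled parts.

*Proof.* Measure all lengths in units of $\sigma$. Put $N=n\sigma^m$ and $\epsilon_n=\log L/\sqrt L$.

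By (2.1), a point $z$ of height $O(\sqrt L)$ satisfies $|z-y'|^2=u(z)^2+(1+o(1))|y'-\pi(z)|^2$ for all $y'\in M$. Integrating the Gaussian kernel over $M$ gives, uniformly for such $z$,
$$\lambda(z)=(1+o(1))\,Nf(\pi(z))\,(2\pi)^{-q/2}e^{-u(z)^2/2}.\tag{5.1}$$
By (2.2), within distance $O(\sqrt L)$ of any $y\in M$, the height equals the distance to the tangent plane at $y$, up to an error $O(\sigma L)$. This error is polynomially small in $n$, so we may use flat geometry in (5.1).

*Step 1: typical events.* Call a point *high* if its height is at least $h_n-L^{1/4}$. Fix a small $\eta>0$ and a large $C_0$. For a sufficiently large $C$, the following hold w.h.p.

- (E1) All heights are at most $(1+o(1))\sqrt{2L}$, and every critical value up to $\bar r/\sigma$ is at most $1.1R$.
- (E2) Every point of height at most $g_n-C\epsilon_n$ is within $2/\sqrt L$ of the sample.
- (E3) Any two sample points within distance $C_0R$ have heights satisfying $u_1^2+u_2^2\le2h_n^2+C\log L$.
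- (E4) There are no three sample points within mutual distance $C_0R$ of which two are high and the third has height at least $g+\eta\sqrt L$.

Event (E1) follows from the Gaussian tail bound and the proof of Theorem 4.1(i), which excludes these critical values. From now on we count only points of height at most $3\sqrt L$.

For (E2), use a $1/\sqrt L$-net, which has $e^{O(L)}$ points. By (5.1), the ball of radius $1/\sqrt L$ around each net point has mass at least $L^2$ when $C$ is large.

The mean number of pairs violating (E3) is at most
$$L^{O(1)}\sigma^{-m}N^2e^{-h_n^2-(C/2)\log L}=L^{O(1)-C/2}.$$
The mean number of triples violating (E4) is at most
$$n^{o(1)}\,\sigma^{-m}N^2e^{-h_n^2}\cdot Ne^{-(g+\eta\sqrt L)^2/2}\le n^{-c}\tag{5.2}$$
for some $c>0$. The same bound holds for quadruples of nearby high points.

*Step 2: every late critical point lies next to a Gabriel edge.* Assume (E1)–(E4). Let $c=\sum w_ix_i$ be critical, with value $r$ satisfying $h_n-g_n-O(L^{-1/2})\le r\le\bar r/\sigma$. Label its vertices as in Lemma 2.1.

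By (E2), $u(c)\ge g_n+r-O(\epsilon_n)$. By Lemma 2.1, $(u_1+u_2)/2\ge u(c)-o(\epsilon_n)$. By (E3),
$$\Big(\frac{u_1+u_2}2\Big)^2+\Big(\frac{u_1-u_2}2\Big)^2\le h_n^2+O(\log L).$$
Together these give
$$u(c)=h_n+O(\epsilon_n),\quad\frac{u_1+u_2}2=h_n+O(\epsilon_n),\quad r=h_n-g_n+O(\epsilon_n),\quad u_1-u_2=O(\sqrt{\log L}).\tag{5.3}$$
So $x_1$ and $x_2$ are high. By (E4), every other sample point nearby has height at most $g+\eta\sqrt L$.

Put $w_*=1-w_1-w_2$. Since $w_1,w_2\le1/2$, we have
$$\sum w_iu_i\le\frac{u_1+u_2}2-w_*\frac R2.$$
Lemma 2.1 and (5.3) now force $w_*=O(\epsilon_n/R)$.

Let $\bar x$ be the midpoint of $x_1x_2$, and let $r'$ be its half-length. Then
$$c-\bar x=\sum_{i\ge3}w_i(x_i-\bar x)+(w_1-w_2)(x_1-\bar x),\qquad|w_1-w_2|\le w_*.\tag{5.4}$$
Hence $|c-\bar x|=O(\epsilon_n)$. Since $r^2=r'^2+|c-\bar x|^2$, we get $r-r'=o(L^{-1/2})$.

We claim that $x_1x_2$ is a Gabriel edge. Let $\nu$ be the unit normal pointing from $\pi(\bar x)$ to $\bar x$. Near $\bar x$ we have
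$$u(z)\ge u(\bar x)+\langle z-\bar x,\nu\rangle-o(1).$$
Applying this to $x_1$ and $x_2$ gives $\langle x_1-\bar x,\nu\rangle=o(R)$. Applying it to any other sample point $z$ within $(1+o(1))R$ of $\bar x$ gives $z-\bar x=-R\nu+O(\sqrt\eta\,R)$. This includes the remaining vertices of $c$.

By (5.4), such a $z$ satisfies $\langle z-\bar x,c-\bar x\rangle\ge w_*R^2(1-O(\sqrt\eta))\ge0$, provided $\eta$ is small. Therefore
$$|z-\bar x|^2-r'^2=|z-c|^2-r^2+2\langle z-\bar x,c-\bar x\rangle\ge0,$$
which proves the claim.

*Step 3: the mean.* For a pair with half-length $r'$ and midpoint $\bar x$, define $t$ and $s$ by
$$r'=h_n-g_n+\frac t{2h_n},\qquad u(\bar x)-r'=g_n+\frac s{g_n}.$$
Call a Gabriel edge *admissible* if both ends are high, $x<t\le C_1\log L$, and $|s|\le C_1\log L$. For large $C_1$, (5.3) shows that w.h.p. every edge of $\Xi_n$ with $t>x$ is admissible.

We first compute the mass of the diametral ball. Let $g'=g_n+s/g_n$. Starting from the lowest point of the ball, use a vertical coordinate $v/g'$, tangential coordinates $\xi\in\mathbb R^m$, and the remaining normal coordinates $\zeta\in\mathbb R^{q-1}$. The ball is then
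$$|\xi|^2+|\zeta|^2\le2r'v/g'-v^2/g'^2,$$
and on it $u^2/2=g'^2/2+v+v^2/(2g'^2)+|\zeta|^2/2$. By (5.1) and dominated convergence, uniformly in the admissible range,
$$\mu\big(B(\bar x;r')\big)\sim Nf(y)(2\pi)^{-q/2}\,\frac{e^{-g'^2/2}}g\Big(\frac{2\pi R}g\Big)^{m/2}\Big(\frac{2\pi R}h\Big)^{(q-1)/2}\sim f(y)e^{-s}.$$

Now write the ends as $\bar x\pm r'\vartheta$, with $\vartheta\in S^{D-1}$. By the Mecke formula, the mean measure of Gabriel edges is
$$2^{D-1}r'^{D-1}\,\lambda(\bar x+r'\vartheta)\,\lambda(\bar x-r'\vartheta)\,e^{-\mu(B(\bar x;r'))}\,d\bar x\,dr'\,d\vartheta.$$
The ingredients are as follows, where $\vartheta^\perp$ is the normal part of $\vartheta$ and $dy$ is volume on the unscaled manifold:
$$\lambda(\bar x+r'\vartheta)\lambda(\bar x-r'\vartheta)\sim N^2f(y)^2(2\pi)^{-q}e^{-u(\bar x)^2-r'^2|\vartheta^\perp|^2},$$
$$u(\bar x)^2=h_n^2+t+(\gamma+o(1))s+o(1),$$
$$\int_{S^{D-1}}e^{-r'^2|\vartheta^\perp|^2}d\vartheta\sim s_{m-1}\pi^{q/2}R^{-q},\qquad d\bar x\,dr'\sim\sigma^{-m}s_{q-1}h^{q-1}\,\frac{dy\,ds\,dt}{2hg}.$$
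In the last formula we have integrated over the normal direction of $\bar x$. The requirement that both ends be high holds whenever $r'|\vartheta^\perp|\le L^{1/4}/2$, so it does not affect the limit.

The integrand in $(t,s)$ is dominated by a multiple of $e^{-t-\gamma s+|s|}\exp(-f_0e^{-s}/2)$. Also
$$\int_{\mathbb R}e^{-\gamma s-f(y)e^{-s}}ds=\Gamma(\gamma)f(y)^{-\gamma}.$$
Since $\sigma^{-m}N^2e^{-h_n^2}=1/B_n$, the mean number of admissible edges with $(t,y)$ in any Borel subset of $(x,\infty)\times M$ converges to the stated intensity of that set.

*Step 4: Poisson approximation.* Fix such a set, and tile space by cubes $Q$ of side $R$. Let $\xi_Q$ indicate that an admissible edge with $(t,y)$ in the set has its midpoint in $Q$. These indicators have a dependency graph of bounded degree. By [2], or [19, Theorem 2.1], the total variation distance from $\sum\xi_Q$ to the Poisson law with the same mean is at most
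$$3\Big(\sum_{Q=Q'\text{ or }Q\sim Q'}\mathbb E\xi_Q\,\mathbb E\xi_{Q'}+\sum_{Q\sim Q'}\mathbb E\xi_Q\xi_{Q'}\Big).$$
The first sum tends to zero because $\mathbb E\xi_Q\le n^{-\theta+o(1)}$ and $\sum\mathbb E\xi_Q$ is bounded. Two distinct nearby admissible edges involve three or four high points. So by (5.2) the second sum tends to zero, and so does the mean difference between $\sum\xi_Q$ and the number of edges. Kallenberg's theorem [20, Proposition 3.22] now gives the convergence of $\Xi_n$.

*Step 5: topology.* Almost surely, a Gabriel edge is the only simplex entering the Čech complex at its half-length. It changes the Euler characteristic, so $\rho_n/\sigma$ is at least that half-length. Conversely, if $\Xi_n$ has no point with $t>x-\epsilon$, then Step 2 and Lemma 2.2 show that w.h.p. $\rho_n/\sigma\le h_n-g_n+x/(2h_n)$. This proves the Gumbel law.

Finally, by (E1) and (E2), the complex is connected once twice the radius exceeds $\sqrt{2L}-g+o(\sqrt L)$. Strict concavity of the square root gives $\sqrt2-\sqrt{2-2\theta}<2(\sqrt{2-\theta}-\sqrt{2-2\theta})$. So the complex is already connected when the edges with $t>x$ enter, and each of them creates a loop. ∎

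### 5.2. Noise level and sample size

**Remark 5.2.** The bound $\tau$ on $\delta_n$ in Theorem 4.1 cannot be raised in general. Suppose that $\delta_n\to\delta_0>\tau$. Integrating the noise density over a patch of $M$ of diameter $\sigma$ shows that $\lambda\ge n^c$ on $M^\tau$, for some $c>0$. Hence w.h.p. $M^\tau\subset U_r$ for all $r\ge n^{-c'}$, for some $c'>0$. If $M$ is a round sphere, then $M^\tau$ is contractible, so $M$ is null-homotopic in every such $U_r$. For Gaussian noise, the condition $\delta_n<\tau$ is an *upper* bound on the sample size: $\log n<\tau^2/(2\sigma^2)$.

**Remark 5.3.** Let $\sigma\to0$ and $n\sim\sigma^{-m\xi}$, with $\xi>1$. Theorem 4.1 gives
$$\frac{\rho_n}{\sigma\,(pm\log(1/\sigma))^{1/p}}\to\max\Big\{(\xi-\tfrac12)^{1/p}-(\xi-1)^{1/p},\ \frac{\xi^{1/p}-(\xi-1)^{1/p}}2\Big\}.$$
The limit decreases in $\xi$ if $p>1$, is constant if $p=1$, and increases if $p<1$. So the exponential tail, which separates the two light-tailed regimes of [15], also decides whether additional data lowers or raises the recovery radius.

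## 6. Appendix

### 6.1. Local estimates for light tails

Put $\ell=\theta_nL$. Then $\ell\ge c\log L$ for some $c>0$. Since $\Phi(\theta)\asymp\theta$, we also have $r_*\to0$.

It suffices to prove Theorem 4.1 along subsequences on which
$$\theta_n\to\theta,\qquad r_{\rm cov}/r_*\to a,\qquad r_{\rm cr}/r_*\to b.$$
Here $a,b\le1$. If $a=0$ then $b=1$, and if $b=0$ then $a=1$. If $\theta<1$ then $a=0$.

For $\sigma>0$, define the decreasing function
$$\Lambda(s)=n\sigma^{-D}\int_{\mathbb R^m}\exp\Big(-\frac{(s^2+|\xi|^2)^{p/2}}{p\sigma^p}\Big)d\xi.$$
For $t\ge1$, the difference $(t^2+w^2)^{p/2}-t^p$ is comparable to $t^{p-2}w^2$ when $w\le t$, and to $w^p$ when $w\ge t$. Therefore
$$\Lambda(s)\asymp n\sigma^{-q}(1+s/\sigma)^{m(1-p/2)}\,e^{-L(s/\delta)^p}.\tag{6.1}$$
For bounded $s$, a fixed fraction of the integral comes from $|\xi|\le1$. The volume of $M\cap B(y;w)$ is comparable to $\min\{w,1\}^m$. So (2.1) and integration in shells give
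$$\lambda(x)\asymp\Lambda(u(x))\qquad\text{for }u(x)\le\tau_0,\tag{6.2}$$
for each fixed $\tau_0<\tau$.

We now define the radius $H$ of the densely sampled core. If $\theta=1$, put $H=0$. If $\theta<1$, define $H$ by $\Lambda(H)r_*^D=1$. In the latter case $r_*\asymp\delta\theta_n$, and (6.1) gives
$$L(H/\delta)^p=L-\ell+O(\log L).$$
In all cases, therefore, $H=\delta\big((1-\theta)^{1/p}+o(1)\big)$ and $|\delta-H|=O(r_*)$.

The *excess height* of $x$ is $v(x)=(u(x)-H)/r_*$. For $v\ge0$, define
$$\kappa(v)=\begin{cases}v/2,&\theta=0,\\[2pt]\theta^{-1}\big[\big((1-\theta)^{1/p}+v\Phi(\theta)\big)^p-(1-\theta)\big],&0<\theta<1,\\[2pt](v\Phi(1)/b)^p,&\theta=1,\ b>0.\end{cases}$$
If $b=0$, put $\kappa(0)=0$ and $\kappa(v)=\infty$ for $v>0$. If $a>0$, also put
$$E(\varrho,v)=a^{-m}(\varrho^2-v^2)_+^{m/2}.$$

**Lemma 6.1.** *Fix $C$ large and $\eta>0$ small.*

*(a) If $b>0$, then uniformly for $0\le v(x)\le C$,*
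$$r_*^D\lambda(x)=\exp\{-\ell(\kappa(v(x))+o(1))\}.$$
*If $b=0$, then $\ell^{-1}\log\mu\{v\ge\eta\}\to-\infty$.*

*(b) If $a=0$, then $\mu(B(x;\varrho r_*))/\ell\to\infty$, uniformly for $\eta\le\varrho\le C$ and $v(x)\le\varrho-\eta$. If $a>0$, then uniformly for $\varrho,v(x)\le C$,*
$$\mu(B(x;\varrho r_*))/\ell=\frac{f(\pi(x))}{f_0}\,E(\varrho,v(x))+o(1).$$

*(c) The set $\{|v|\le C\}$ has an $\eta r_*$-net of size $e^{\ell(1+o(1))}$, and $\{v\le C\}$ has one of size $e^{O(\ell)}$. Above any fixed nonempty open subset of $M$, the set $\{v=0\}$ contains $e^{\ell(1+o(1))}$ points at mutual distances at least $Cr_*$.*

*Proof.* (a) If $\theta<1$, then $u(x)\asymp H$ in the stated range. By (6.1) and (6.2),
$$\log(r_*^D\lambda(x))=-L\big[(u(x)/\delta)^p-(H/\delta)^p\big]+O(1).\tag{6.3}$$
Now use $r_*\sim\delta\Phi(\theta_n)$, and $\Phi(\theta)\sim\theta/(2p)$ as $\theta\to0$.

If $\theta=1$ and $b>0$, then $r_*/\delta\to\Phi(1)/b$ and $\log(n\delta^m)=o(L)$, and (6.1) applies directly. If $b=0$, then $\delta=o(r_*)$, and we use $\mu\{v\ge\eta\}\le n\mathbb P(\sigma|Z|\ge\eta r_*)$.

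(b) Suppose that $\theta<1$. Moving from $x$ towards $\pi(x)$, we find inside $B(x;\varrho r_*)$ a ball of radius $\eta r_*/4$ on which $v\le-\eta/2$. By (6.1), (6.2) and the monotonicity of $\Lambda$, its mass is at least $e^{c\ell}$ for some $c>0$.

Suppose that $\theta=1$. Then $\sigma Z/r_*\to0$ in probability. For a ball $B$ we have $\mu(B)=n\,\mathbb E\int_{M\cap(B-\sigma Z)}f$, and the inner integral is $O(r_*^m)$. Bounded convergence and (2.2) give
$$\mu(B(x;\varrho r_*))=nr_*^m\big[\omega_mf(\pi(x))(\varrho^2-v(x)^2)_+^{m/2}+o(1)\big].\tag{6.4}$$
Both claims follow from $\omega_mf_0nr_{\rm cov}^m=L$.

(c) In normal coordinates, the shell $\{|v|\le C\}$ has volume comparable to $(H+r_*)^{q-1}r_*$. The first and third counts are therefore comparable to $(H+r_*)^{q-1}r_*^{1-D}$. For $\theta>0$ this is comparable to $r_*^{-m}$. For $\theta=0$ it is comparable to $\delta^{-m}(L/\ell)^{D-1}$. Both are $e^{\ell(1+o(1))}$. The second count is $O(r_*^{-D})=e^{O(\ell)}$. ∎

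Next we identify the cheapest obstruction. Put
$$\Psi(v)=\min\{2\kappa(v),\kappa(2v)\}.$$
For $b>0$ the function $\kappa$ is increasing, vanishes at $0$, and is either convex or concave. Hence, and trivially for $b=0$,
$$\kappa(v_1)+\kappa(v_2)\ge\Psi(v)\qquad\text{whenever }v_1,v_2\ge0\text{ and }v_1+v_2\ge2v.\tag{6.5}$$
Define
$$I(\varrho)=\Psi(\varrho)\ \text{ if }a=0,\qquad I(\varrho)=\min_{0\le v\le\varrho}\{E(\varrho,v)+\Psi(v)\}\ \text{ if }a>0.$$
We claim that
$$I(\varrho)<1\ \text{ for }\varrho<1,\qquad I(\varrho)>1\ \text{ for }\varrho>1.\tag{6.6}$$

If $a=0$, then $\Psi$ is strictly increasing, and the definition of $\Phi$ says exactly that $\Psi(1)=1$.

If $a>0$, then $\theta=1$ and $\Psi(v)=(v/b)^p$, read as $\kappa(v)$ when $b=0$. So $I(\varrho)\le1$ if and only if
$$\varrho^2\le\max_{0\le t\le1}\{a^2(1-t)^{2/m}+b^2t^{2/p}\},$$
and this maximum equals $1$ by (1.1). Scaling down $\varrho$ and $v$ together gives the strict inequality for $\varrho<1$.

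### 6.2. Proof of Theorem 4.1

**Proof of statement (i).**

*Part 1: reduction to critical values of order $r_*$.* For $t\ge1$ we have $\mathbb P(|Z|>t)\le Ct^De^{-t^p/p}$. So w.h.p. all heights are at most
$$\delta\,\big(1+O(\log L/L)\big)\le H+O(r_*).$$
Take an $r_*$-net of $M^H$, and apply Lemma 6.1(b) with $\varrho=2$. Together with (c), a union bound gives $M^H\subset U_{3r_*}$ w.h.p.

Lemma 2.2 now applies with $K=O(r_*)$. It remains to exclude critical values in $[(1+\epsilon)r_*,Cr_*]$, for a constant $C$. Enlarging $C$, we may assume that the corresponding critical points have $v\le C$.

*Part 2: the union bound.* Fix $\eta>0$ small in terms of $\epsilon$, and take an $\eta r_*$-net of $\{v\le C\}$. Let $x$ be a net point within $\eta r_*$ of such a critical point. Then the ball
$$B=B(x;(1+\epsilon/2)r_*)$$
contains no sample point. By Lemma 2.1, there are also two distinct sample points in $B(x;(C+1)r_*)$ whose excess heights sum to at least $2v(x)-3\eta$.

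Replace each of the two excess heights by its positive part, rounded down to a multiple of $\eta$. This gives one of boundedly many pairs $(v_1,v_2)$, with $v_1+v_2\ge2(v(x)-3\eta)$. Let
$$A_i=B(x;(C+1)r_*)\cap\{v\ge v_i\}.$$
By the Mecke formula, the probability of this event is at most
$$e^{-\mu(B)}\prod_{i:\,v_i>0}\mu(A_i).$$
By Lemma 6.1(a) and (6.5), the product is at most $\exp\{-\ell(\Psi(v')-o(1))\}$, where $v'=(v(x)-3\eta)_+$. An infinite value of $\Psi$ stands here for an arbitrarily large constant.

Suppose that $a=0$. By Lemma 6.1(b) and (c), w.h.p. no net point with $v(x)\le1+\epsilon/4$ has $B$ empty. For every other net point, $\Psi(v')\ge I(1+\epsilon/8)>1$.

Suppose that $a>0$. By Lemma 6.1(b), the probability is at most
$$\exp\{-\ell\,(E(1+\epsilon/2,v(x))+\Psi(v')-o(1))\}.$$
For small $\eta$ we have $E(1+\epsilon/2,v(x))\ge E(1+\epsilon/4,v')$. So the exponent is at least $\ell\,(I(1+\epsilon/4)-o(1))$, and $I(1+\epsilon/4)>1$.

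In both cases only $e^{\ell(1+o(1))}$ net points remain to be considered, and the union bound tends to zero. ∎

**Proof of statements (ii) and (iii).** Measure lengths in units of $r_*$.

*Part 1: patterns.* A *site* is a point $z=y+H\nu$, where $\nu$ is a unit normal at $y\in M$. By Lemma 6.1(c), we can choose $e^{\ell(1+o(1))}$ sites at mutual distances at least $20$, all satisfying $f(y)\le(1+\eta)f_0$.

A *pattern* consists of finitely many disjoint small balls, called cells, and one further ball $B$. A congruent copy is placed within distance $5$ of each site. The pattern *occurs* at a site if each cell contains exactly one sample point and $B$ contains no other. This has probability at least
$$e^{-\mu(B)}\prod_{\text{cells }W}\mu(W)e^{-\mu(W)}.\tag{6.7}$$
Call the pattern *cheap* if, for some $c>0$, (6.7) is at least $e^{-(1-c)\ell}$ at every site. By independence, the number of occurrences of a cheap pattern tends to infinity in probability.

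*Part 2: a cheap $k$-cycle when $b>0$.* Let $1\le k\le D-1$ and $\varrho=1-\epsilon/2$. By (6.6), there are $v\in[0,\varrho]$ and $j\in\{0,1\}$ such that
$$E(\varrho,v)+\kappa((1+j)v)+\kappa((1-j)v)<1.\tag{6.8}$$
If $a=0$, we take $v=\varrho$ and omit the term $E$.

Choose a unit tangent vector $e$ at $y$, and write $(s,w)$ for $z+se+w\nu$. By (2.2), for $w\ge0$ this point has excess height $w+o(1)$. For small $\zeta>0$, put
$$c=(0,v+\zeta),\qquad x_\pm=c\pm\big(\sqrt{\varrho^2-j^2v^2}\,e+jv\,\nu\big),\qquad y_0=\big(\sqrt{\varrho^2-v^2},\zeta\big).$$
The points $x_\pm$ and $y_0$ lie on the sphere of radius $\varrho$ about $c$. Since $k+1\le D$, we can choose $y_1,\dots,y_k$ on this sphere, within $\zeta/4$ of $y_0$, so that the vectors $x_+-c,\ y_1-c,\dots,y_k-c$ are linearly independent.

For small $\zeta'>0$, move $x_-$ to the point of the sphere in the direction
$$-(x_+-c)-\zeta'\sum_{i=1}^k(y_i-c).$$
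Now $c$ lies in the relative interior of the simplex $S=\{x_+,x_-,y_1,\dots,y_k\}$. So $S$ enters the Čech complex at radius $\varrho$, and all its proper faces enter strictly earlier.

The pattern has cells of radius $\eta$ about the vertices of $S$, and $B=B(c;\varrho+\zeta/2)$. We choose first $\zeta$, then $\zeta'$, and then $\eta$, each sufficiently small.

Every cell lies at positive excess height, so it has mass at most $1$. If $a=0$, the same is true of $B$. By Lemma 6.1, the upper limit of $-\ell^{-1}$ times the logarithm of (6.7) exceeds the left side of (6.8) by an amount that tends to zero with $\zeta$. So the pattern is cheap.

There is a nondegenerate interval $J\subset(1-\epsilon,\varrho)$ with the following property. If the pattern occurs and $r\in J$, then the simplex $S'$ formed by the $k+2$ sample points is absent from the Čech complex, while its boundary is present.

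The two sample points near $x_\pm$ are almost antipodal. For small $\zeta'$ and $\eta$, the intersection of their $r$-balls therefore lies in $B(c;\zeta/2)$. Any third $r$-ball meeting this intersection has its centre in $B$, and that centre must be a vertex of $S'$. Consequently, a $k$-face of $S'$ containing both points lies in no $(k+1)$-simplex of the complex.

The indicator of this face is a cocycle, and it is nonzero on the cycle $\partial S'$. Cocycles and cycles from different sites pair to zero. So for $r\in J$, the Betti number $\beta_k(U_r)$ is at least the number of occurrences.

Shrinking the pattern towards $z$ by any factor in $(0,1]$ keeps it cheap, because $\kappa$ and $E$ do not increase. Finitely many shrunken copies of $J$ cover $[\epsilon,1-\epsilon]$. This proves (iii) when $b>0$.

*Part 3: the case $b=0$.* Here $a=1$. For $k\le m-1$, make the same construction inside the tangent plane at $z$, with $c=z$. By (6.4), each cell has mass of order $\eta^m\ell$, and
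$$\mu(B)\le\big((1+\eta)(\varrho+\zeta/2)^m+o(1)\big)\ell.$$
So the pattern is cheap, and (iii) follows as before.

If $m=1$, we need a substitute for (iii). Use the pattern with $B=B(z;1-\epsilon/2)$ and one cell of radius $\eta$, centred on the tangent line at distance $2$ from $z$. It is cheap by (6.4).

Let $r\le1-\epsilon$, and suppose that the $r$-ball about a sample point $x$ of height at most $\eta$ contains a point projecting to $z$. Then the tangential part of $x-z$ has length at most $r$, and by (2.2) its normal part has length at most $2\eta$. For small $\eta$ this puts $x$ in $B$.

W.h.p. all heights are at most $\eta$, so $\pi(U_r)$ misses every site at which the pattern occurs. These sites cut the circle $M$ into arcs. Because of the cells, at least half of the arcs meet $\pi(U_r)$. Hence $\beta_0(U_r)\to\infty$, uniformly in $r\le1-\epsilon$.

*Part 4: small radii.* Take one cell of radius $\epsilon_1/2$, and a concentric ball $B$ of radius $3\epsilon_1$. Centre them at $(0,4\epsilon_1)$ if $b>0$, and at $z$ if $b=0$. By Lemma 6.1, this pattern is cheap for small $\epsilon_1$. Each occurrence gives a vertex that is isolated for all $r\le\epsilon_1$.

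For $r\in[\epsilon_1,1-\epsilon]$ we use Part 2 or Part 3, with $k=1$ or with the substitute for $m=1$. This proves (ii). ∎

### 6.3. Proof of Theorem 3.1

In this subsection put $r_*=\max\{r_{\rm cov},\delta_n\}$.

By spherical symmetry, $|Z^\perp|$ is the product of $|Z|$ and an independent bounded variable. Its tail is therefore asymptotic to a positive multiple of the tail of $|Z|$. It follows that
$$\limsup_n\,n\mathbb P(\sigma|Z|>C\delta_n)=O(C^{-\alpha}).$$
On the event $\sigma|Z|\le C\delta_n$, (2.2) shows that the height of $Y+\sigma Z$ equals the length of the normal part of $\sigma Z$, up to $O(\delta_n^2)$. Letting $C\to\infty$ gives $n\mathbb P(u(Y+\sigma Z)>x\delta_n)\to x^{-\alpha}$. This is the Fréchet law for $\Delta_n$. In particular, $\hat r_n/r_*$ and its reciprocal are bounded in probability.

Fix $\eta>0$, and call a sample point an *outlier* if $\sigma|Z_i|>\eta r_*$. The number of outliers is $O_{\mathbb P}(1)$, and their displacements are $O_{\mathbb P}(r_*)$. Their base points $Y_i$ are independent with density $f$, so their mutual distances are of larger order than $r_*$.

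The base points of the other sample points form an independent Poisson process on $M$, with intensity $(1-o(1))nf$. The following two statements hold w.h.p.

1. Every point of $M$ is within $(1+\eta)r_{\rm cov}$ of one of these base points. This is a union bound over a net of $O(n)$ balls, each empty with probability at most $n^{-1-c}$.
2. For each fixed $C$, every point of $M$ within $Cr_*$ of an outlier is within $\eta r_*$ of one of these base points. This holds because $nr_*^m\to\infty$.

Apply Lemma 2.2 with $H=0$. All critical values in $(0,\bar r]$ are $O_{\mathbb P}(r_*)$, so w.h.p. each such critical point $c$ has at most one outlier among its vertices. Its value satisfies $r\le u(c)+\operatorname{dist}(\pi(c),\mathcal P_n)$.

If no vertex is an outlier, Lemma 2.1 gives $u(c)\le2\eta r_*$. By statement 1, $r\le(1+\eta)r_{\rm cov}+3\eta r_*$.

If one vertex is an outlier, Lemma 2.1 gives $u(c)\le\Delta_n/2+\eta r_*$. By statement 2, $r\le\Delta_n/2+3\eta r_*$.

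Since $\eta$ is arbitrary, Lemma 2.2 proves recovery above $(1+\epsilon)\hat r_n$.

For the converse, note that if $\Delta_n>\eta r_*$, the highest sample point is an outlier. W.h.p. it is then isolated for all $r<(\Delta_n-\eta r_*)/2$. This settles the case $\hat r_n=\Delta_n/2$.

For the case $\hat r_n=r_{\rm cov}$, pass to a subsequence. We may assume that $\delta_n=O(r_{\rm cov})$, since if $\delta_n/r_{\rm cov}\to\infty$ this case has vanishing probability. Then $\sigma Z/r_{\rm cov}\to0$ in probability, which is all that was needed for (6.4).

Parts 3 and 4 of the preceding proof therefore apply, with unit $r_{\rm cov}$ and $\ell=L$. The only change arises when $m=1$: there are now $O_{\mathbb P}(1)$ points of height above $\eta r_{\rm cov}$, and the projection of the ball about each of them covers at most one site. Hence $\beta_0(U_r)+\beta_1(U_r)\to\infty$, uniformly in $r\le(1-\epsilon)r_{\rm cov}$. ∎

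## References

1. R. J. Adler, O. Bobrowski and S. Weinberger (2014). Crackle: the homology of noise. *Discrete Comput. Geom.* **52**, 680–704.
2. R. Arratia, L. Goldstein and L. Gordon (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* **17**, 9–25.
3. D. Attali, H. Dal Poz Kouřimská, C. Fillmore, I. Ghosh, A. Lieutier, E. Stephenson and M. Wintraecken (2024). Tight bounds for the learning of homotopy à la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. *Proc. Symposium on Computational Geometry*.
4. S. Balakrishnan, A. Rinaldo, D. Sheehy, A. Singh and L. Wasserman (2012). Minimax rates for homology inference. *Proc. AISTATS*. arXiv:1112.5627.
5. O. Bobrowski (2022). Homological connectivity in random Čech complexes. *Probab. Theory Related Fields* **183**. arXiv:1906.04861.
6. O. Bobrowski and G. Oliveira (2019). Random Čech complexes on Riemannian manifolds. *Random Structures Algorithms* **54**, 373–412.
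7. O. Bobrowski and S. Weinberger (2017). On the vanishing of homology in random Čech complexes. *Random Structures Algorithms* **51**, 14–51.
8. F. Chazal, D. Cohen-Steiner and A. Lieutier (2009). A sampling theory for compact sets in Euclidean space. *Discrete Comput. Geom.* **41**, 461–479.
9. H. Federer (1959). Curvature measures. *Trans. Amer. Math. Soc.* **93**, 418–491.
10. K. Grove (1993). Critical point theory for distance functions. *Proc. Sympos. Pure Math.* **54**, Part 3, 357–385.
11. S. K. Iyer and D. Yogeshwaran (2020). Thresholds for vanishing of 'isolated' faces in random Čech and Vietoris–Rips complexes. *Ann. Inst. Henri Poincaré Probab. Stat.* **56**.
12. H.-L. de Kergorlay (2019). Random Čech complexes on $\mathbb R^d$: decrackling the noise with local scalings. arXiv:1912.10548.
13. P. Niyogi, S. Smale and S. Weinberger (2008). Finding the homology of submanifolds with high confidence from random samples. *Discrete Comput. Geom.* **39**, 419–441.
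14. P. Niyogi, S. Smale and S. Weinberger (2011). A topological view of unsupervised learning from noisy data. *SIAM J. Comput.* **40**, 646–663.
15. T. Owada and R. J. Adler (2017). Limit theorems for point processes under geometric constraints (and topological crackle). *Ann. Probab.* **45**. arXiv:1503.08416.
16. T. Owada and O. Bobrowski (2020). Convergence of persistence diagrams for topological crackle. *Bernoulli* **26**. arXiv:1810.01602.
17. T. Owada and Z. Wei (2021). Functional strong law of large numbers for Betti numbers in the tail. arXiv:2103.05799.
18. M. D. Penrose (1998). Extremes for the minimal spanning tree on normally distributed points. *Adv. in Appl. Probab.* **30**, 628–639.
19. M. D. Penrose (2003). *Random Geometric Graphs*. Oxford University Press.
20. S. I. Resnick (1987). *Extreme Values, Regular Variation and Point Processes*. Springer.
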